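\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\parallel}
\newcommand{\pe}{\perp}

\title{A short proof of strict convexity for optimal transportation with rough measures in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jabin, Mellet and Molina-Fructuoso proved that a convex function in $\RR^2$ satisfying a one-sided Monge-Amp\`ere inequality between rough measures is strictly convex above the scales at which the measures are discrete. We give a short and elementary proof of their theorem. It follows one slope along the perpendicular bisector of a segment. Up to a summable error, this slope gains a fixed amount whenever the distance to the segment is multiplied by four, while convexity bounds its total gain. The argument also lowers the exponent $8$ in the original estimate to $1$, which is optimal.
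\end{abstract}

\section{Introduction}

\subsection{A Monge-Amp\`ere inequality for rough measures}

Let $\Omega\subset\RR^2$ be open and bounded, and let $\mu,\nu$ be non-negative Radon measures on $\RR^2$. This paper concerns convex functions $\psi:\RR^2\to\RR$ such that
\begin{equation}\label{eq:ineq}
\mu(A)\leq \nu(\pa\psi(A))\qquad\mbox{for every Borel set } A\subset\Omega .
\end{equation}
Here $\pa\psi(A)$ is the set of all subgradients of $\psi$ at points of $A$. The main examples are Kantorovich potentials for the transport of $\mu$ to $\nu$ with quadratic cost.

If $\mu$ has a density bounded from below and $\nu$ a density bounded from above, then \eqref{eq:ineq} gives $\det D^2\psi\geq c>0$ in the Alexandrov sense. In the plane, this forces $\psi$ to be strictly convex. If the measures are sums of Dirac masses, $\psi$ can be affine on segments. The main theorem of Jabin, Mellet and Molina-Fructuoso \cite[Theorem 1.2]{JMM} shows, quantitatively, that such segments are short. Our purpose is to give a simpler proof of that theorem.

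\medskip

{\bf Outline of the paper:} Section \ref{sec:main} states the result and Section \ref{sec:ref} discusses earlier work. The whole proof is in Section \ref{sec:proof} and does not use the appendices. Appendix \ref{app:sharp} shows that the estimate is optimal, and Appendix \ref{app:statement} settles two points in the comparison with the statement in \cite{JMM}.

\subsection{Local convexity}\label{sec:main}

The measures are compared with the Lebesgue measure only on rectangles that are not too thin. Rectangles may have any orientation, and are closed unless we say otherwise.

\begin{assumption}\label{ass:measures}
There are $h_1,h_2,\lambda_1,\lambda_2>0$ such that
\[
\mu(R)\geq \frac{|R|}{\lambda_1}\qquad\mbox{and}\qquad \nu(R'\cap\pa\psi(\Omega))\leq\lambda_2|R'|
\]
whenever $R\subset\Omega$ is a rectangle with both sides at least $h_1$, and $R'\subset\RR^2$ is a rectangle with both sides at least $h_2$.
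\end{assumption}

We write $\lambda:=\lambda_1\lambda_2$ throughout.

\begin{theorem}[Strict convexity up to the discrete scale]\label{th:main}
Let $\psi:\RR^2\to\RR$ be convex, and suppose that \eqref{eq:ineq} and Assumption~\ref{ass:measures} hold. Let $R_\delta\subset\Omega$ be an open rectangle with base $[x,y]$ and height $\delta$, and let $K>0$ satisfy $K\geq\operatorname{diam}\pa\psi(R_\delta)$. Set $\ell:=|x-y|/2$ and
\[
\eps:=\max_{t\in[0,1]}\big[(1-t)\psi(x)+t\psi(y)-\psi((1-t)x+ty)\big].
\]
Fix any $C_0\geq4$ and assume that
\begin{equation}\label{eq:ellcond}
\ell\geq 2h_1,\qquad \ell^2\geq C_0K\lambda h_2,
\end{equation}
and
\begin{equation}\label{eq:gamma}
\gamma:=\max\left\{\frac{\eps}{K},\,2h_1,\,\frac{\ell h_2}{C_0K}\right\}\leq\frac\delta2 .
\end{equation}
Then, with $C_1:=108+6C_0$,
\begin{equation}\label{eq:sharp}
\ell\,\log\left(1+\frac\delta\gamma\right)\leq C_1\sqrt{\lambda}\,K .
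\end{equation}
In particular,
\begin{equation}\label{eq:JMM}
\ell^8\log\left(1+\frac\delta\gamma\right)\leq C_1^8\,\lambda_1^4\,\lambda_2^4\,K^8 .
\end{equation}
\end{theorem}

Some remarks are in order.
\begin{enumerate}
\item Inequality \eqref{eq:JMM} is the conclusion of \cite[Theorem 1.2]{JMM}. The stronger inequality \eqref{eq:sharp} says that, under \eqref{eq:ellcond},
\[
\gamma\geq\delta\,\min\left\{\frac12,\ \frac{1}{\exp(C_1\sqrt\lambda\,K/\ell)-1}\right\}.
\]
The corresponding bound in \cite{JMM} has the eighth power of $\sqrt\lambda K/\ell$ in the exponential. If Assumption \ref{ass:measures} holds for all $h_1,h_2>0$, we may let both tend to $0$ and obtain the same lower bound for $\eps/K$.

\item In \cite{JMM} the theorem is first stated for points $x,y\in\Omega$ at distance more than $\delta$ from $\pa\Omega$, with $K\geq\operatorname{diam}\pa\psi(U_\delta)$, where $U_\delta\supset R_\delta$ is the $\delta$-neighborhood of $[x,y]$. The proof there takes $R_\delta\subset\Omega$ from its first step. This inclusion is automatic when $\Omega$ is convex, and it cannot be omitted in general (Appendix \ref{app:domain}). We have used the more general formulation given in the third remark after \cite[Theorem 1.2]{JMM}.

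\item In \cite{JMM} one letter $C$, whose value may change during the proof, stands for the universal constants in \eqref{eq:ellcond}, \eqref{eq:gamma} and \eqref{eq:JMM}. We name the last one separately, because it has to grow like $C_0^4$. For $C_0\geq60$ it can be taken equal to $C_0^4$, which is the form used in the first remark after \cite[Theorem 1.2]{JMM}. Both facts are proved in Appendix \ref{app:constants}.
\end{enumerate}

\subsection{Brief overview of the literature}\label{sec:ref}

Strict convexity of planar solutions of $\det D^2\psi\geq c>0$ goes back to Aleksandrov \cite{Al} and Heinz \cite{He}. For smooth $\psi$, a short computation with the Hessian bounds $\ell^2\log(1+\delta/\gamma)$; see \cite{TW} and \cite[Appendix A]{JMM}. That computation needs a pointwise bound on the determinant, which Assumption \ref{ass:measures} does not provide.

The only earlier proof of \eqref{eq:JMM} that we know is the one in \cite{JMM}. It estimates a weighted double integral of the oscillation of one component of $\nabla\psi$. The upper bound uses mollification, changes of variables and the Cauchy-Schwarz inequality on the Hessian. The lower bound constructs cones on half of which that component avoids a given value. Jabin and Mellet \cite{JM} later obtained H\"older and Sobolev estimates for rough measures in every dimension, using sections and their polar bodies. They assume two-sided bounds on both measures and sections contained in $\Omega$, so their results do not include Theorem \ref{th:main}.

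The argument closest to ours is Mooney's proof \cite[Lemmas 2.2 and 2.3]{Mo15} of a theorem of Caffarelli \cite{Ca}. In the plane it goes as follows. If $\psi$ vanishes on a segment, subtract a linear function so that $\psi$ grows sublinearly in one normal direction. The sections of $\psi$ then contain triangles that are too large for the volume bound given by a barrier. We borrow the idea of tilting $\psi$ and looking at a triangle based on the segment. We replace the barrier by the standard interior gradient bound for convex functions, applied on one rectangle, and the limit by a telescoping sum. This makes the argument quantitative and lets it work under Assumption \ref{ass:measures}. From \cite{JMM} we keep the comparison of the mass of a rectangle with that of a rectangle containing its image.

For absolutely continuous measures, the logarithmic rate in \eqref{eq:sharp} has a known counterpart on the side of the Legendre transform. Mooney \cite{Mo16} showed with barriers that singularities of the form $|t|/|\log |t||$ propagate for planar solutions of $\det D^2u\leq1$, and that this is optimal.

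\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The hypotheses of Theorem \ref{th:main} are in force throughout this section.

\subsection{Preliminaries}

The measures enter only through the following fact. If $Q\subset\Omega$ is a rectangle with both sides at least $h_1$, and $\pa\psi(Q)$ lies in a rectangle with sides $a$ and $b$, then
\begin{equation}\label{eq:rect}
|Q|\leq\lambda\,\max\{a,h_2\}\,\max\{b,h_2\}.
\end{equation}
To see this, enlarge the second rectangle to a rectangle $R'$ with sides $\max\{a,h_2\}$ and $\max\{b,h_2\}$. Then
\[
|Q|/\lambda_1\leq\mu(Q)\leq\nu(\pa\psi(Q))\leq\nu(R'\cap\pa\psi(\Omega))\leq\lambda_2|R'|.
\]

Property \eqref{eq:rect} and the numbers $\ell,K,\eps$ are unaffected by an isometry of the plane, or by adding an affine function to $\psi$. Writing points as $p=(p_\pl,p_\pe)$, we may therefore assume that
\[
R_\delta=(-\ell,\ell)\times(0,\delta),\qquad \psi(\pm\ell,0)=0,\qquad\mbox{and hence}\quad \psi(0,0)\geq-\eps .
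\]

We first put the condition on $h_2$ in a more convenient form. The same comparison appears in \cite[Lemma 2.2]{JMM}.

\begin{lemma}\label{lem:h2}
We have $h_2<K$ and $2h_2\leq\ell/\sqrt\lambda$.
\end{lemma}

\begin{proof}
Multiplying $C_0K\lambda h_2\leq\ell^2$ by $\ell h_2/(C_0K)\leq\delta/2$ gives $\lambda h_2^2\leq\ell\delta/2$. The rectangle $Q_0=[-\frac{3\ell}4,\frac{3\ell}4]\times[\frac\delta4,\frac{3\delta}4]\subset R_\delta$ has both sides at least $h_1$, and $\pa\psi(Q_0)$ lies in a square of side $K$. So \eqref{eq:rect} gives $3\ell\delta/4\leq\lambda\max\{K,h_2\}^2$. The two inequalities force $h_2<K$. It follows that $4\lambda h_2^2\leq C_0K\lambda h_2\leq\ell^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

We estimate from above and from below the increments of the slope
\[
m(t):=\frac{\psi(0,t)}{t},\qquad 0<t\leq\delta .
\]
The upper bound uses only convexity.

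\begin{proposition}\label{prop:upper}
For $0<s\leq\delta$, we have $\displaystyle m(\delta)-m(s)\leq K+\frac\eps s$.
\end{proposition}

The lower bound comes from \eqref{eq:rect} and holds at every scale above $h_1$.

\begin{proposition}\label{prop:lower}
For $h_1\leq s\leq\delta/4$, we have $\displaystyle \frac{\ell}{\sqrt\lambda}\leq16\,\big(m(4s)-m(s)\big)+\frac{\ell h_2}{s}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $s_k=4^{-k}\delta$, and let $N$ be the largest integer with $s_N\geq\gamma/2$. By \eqref{eq:gamma}, we have $N\geq1$ and $s_N\geq h_1$. Add the inequalities of Proposition \ref{prop:lower} for $s=s_1,\dots,s_N$. The increments of $m$ telescope, and $\sum_{k=1}^N1/s_k\leq4/(3s_N)$. Proposition \ref{prop:upper} and \eqref{eq:gamma} then give
\[
\frac{N\ell}{\sqrt\lambda}\leq16\left(K+\frac{2\eps}{\gamma}\right)+\frac83\,\frac{\ell h_2}{\gamma}\leq\left(48+\frac83\,C_0\right)K .
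\]
Since $s_{N+1}<\gamma/2$, we have $1+\delta/\gamma<1+2\cdot4^N\leq9^N$. Hence $\log(1+\delta/\gamma)\leq\frac94N$, and \eqref{eq:sharp} follows. Finally $\log(1+\delta/\gamma)\geq\log3>1$, so the eighth power of \eqref{eq:sharp} implies \eqref{eq:JMM}.
\end{proof}

\subsection{Upper bound: Proof of Proposition \ref{prop:upper}}\label{sec:upper}

\begin{proof}
Let $I$ be a closed interval of length $K$ containing $z_\pe$ for every $z\in\pa\psi(R_\delta)$. The convex function $g(t)=\psi(0,t)$ has $g'(t)\in I$ for almost every $t\in(0,\delta)$. The averages $(g(t)-g(0))/t=m(t)-g(0)/t$ therefore lie in $I$ as well. As $g(0)\geq-\eps$,
\[
m(\delta)-m(s)\leq K-g(0)\left(\frac1s-\frac1\delta\right)\leq K+\frac\eps s.\qedhere
\]
\end{proof}

\subsection{Lower bound: Proof of Proposition \ref{prop:lower}}

\begin{proof}
Set $\eta:=m(4s)-m(s)$ and $u(p):=\psi(p)-m(4s)\,p_\pe$. Consider the rectangles
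\[
P=\left[-\tfrac\ell2,\tfrac\ell2\right]\times[0,2s],\qquad Q=\left[-\tfrac\ell4,\tfrac\ell4\right]\times\left[\tfrac s2,\tfrac{3s}2\right],
\]
both centered at $c=(0,s)$; see Figure \ref{fig:triangle}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.7cm]
\draw (-4,0) node[below]{$(-\ell,0)$} -- (4,0) node[below]{$(\ell,0)$} -- (0,4) node[above]{$(0,4s)$} -- cycle;
\draw (-2,0) rectangle (2,2);
\draw[fill=gray!20] (-1,0.5) rectangle (1,1.5);
\fill (0,1) circle (1.2pt) node[right]{$c$};
\node at (-0.65,1) {$Q$};
\node at (-1.55,1) {$P$};
\end{tikzpicture}
\caption{The function $u$ vanishes at the three vertices and equals $-s\eta$ at $c$.}
\label{fig:triangle}
\end{figure}

The convex function $u$ vanishes at $(\pm\ell,0)$ and at $(0,4s)$. It is thus non-positive on the triangle with these vertices, which contains $P$. In particular $u(c)=-s\eta$ gives $\eta\geq0$. If $p\in P$, then also $2c-p\in P$, so $u(p)\geq2u(c)-u(2c-p)\geq2u(c)$. Hence
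\[
-2s\eta\leq u\leq0\qquad\mbox{on }P .
\]

Now let $p\in Q$ and $z\in\pa u(p)$. For each of the four vectors $v=(\pm\ell/4,0)$ and $v=(0,\pm s/2)$, the point $p+v$ lies in $P$, so $z\cdot v\leq u(p+v)-u(p)\leq2s\eta$. This means that
\[
|z_\pl|\leq\frac{8s\eta}{\ell},\qquad|z_\pe|\leq4\eta .
\]
Thus $\pa\psi(Q)$, which is a translate of $\pa u(Q)$, lies in a rectangle with sides $16s\eta/\ell$ and $8\eta$. The rectangle $Q\subset R_\delta$ has sides $\ell/2\geq h_1$ and $s\geq h_1$. We may therefore apply \eqref{eq:rect}, and after multiplying by $2\ell/(\lambda s)$ we find
\[
\frac{\ell^2}{\lambda}\leq\max\left\{16\eta,\frac{\ell h_2}{s}\right\}\,\max\{16\eta,2h_2\}.
\]
Suppose the first factor on the right were less than $\ell/\sqrt\lambda$. By Lemma \ref{lem:h2} the second would be at most $\ell/\sqrt\lambda$, a contradiction. So $\ell/\sqrt\lambda\leq\max\{16\eta,\ell h_2/s\}\leq16\eta+\ell h_2/s$.
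\end{proof}

\appendix

\section{Optimality of the estimate}\label{app:sharp}

Take $\Omega=(-3,3)^2$, the points $x,y=(\pm1,0)$, and $\ell=\delta=1$. For $0<\sigma<1/2$, let
\[
F(r,\tau)=\tau\,r^2+19\,\tau\log(\tau/\sigma),\qquad \psi(p)=F(p_\pl,|p_\pe|+\sigma).
\]
For $|r|\leq3$ and $\tau\geq\sigma$ we have $F_{rr}>0$, $F_\tau>0$ and $\det D^2F=38-4r^2\geq2$. So $\psi$ is convex and Lipschitz on $\Omega$, and we extend it to a convex function on $\RR^2$. It satisfies \eqref{eq:ineq} with $\mu$ and $\nu$ equal to the Lebesgue measure, for which $\lambda=1$ and $h_1,h_2$ are arbitrary.

Here $\eps=\sigma$, and we can take $K=C\log(1/\sigma)\geq1$ with $C$ universal. For $h_1,h_2$ small enough, \eqref{eq:ellcond} holds and $\gamma=\sigma/K\leq\sigma$. Thus $\log(1+\delta/\gamma)\geq K/C$. The two sides of \eqref{eq:sharp} are therefore comparable, and both tend to infinity as $\sigma\to0$. In particular, no bound $\log(1+\delta/\gamma)\leq C'(\sqrt\lambda K/\ell)^q$ can hold with $q<1$.

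\section{On the statement of Theorem \ref{th:main}}\label{app:statement}

\subsection{The inclusion of the rectangle}\label{app:domain}

Let $x,y=(\pm\ell,0)$ with $\ell$ large, let $\Omega=B_2(x)\cup B_2(y)$ and $\delta=1$, and set
\[
\psi(p)=\tfrac12\big(|p_\pl|-\ell+2\big)_+^2+\tfrac12p_\pe^2 .
\]
The map $\nabla\psi$ translates the two discs onto disjoint discs, so \eqref{eq:ineq} holds with both measures equal to the Lebesgue measure. We have $\eps=2$, and $K=7$ bounds $\operatorname{diam}\pa\psi(U_\delta)$. For $h_1,h_2$ small, \eqref{eq:ellcond} holds and $\gamma=2/7$. Since $\ell$ is arbitrarily large, \eqref{eq:JMM} fails. So it is not enough for the endpoints $x,y$ to be far from $\pa\Omega$.

\subsection{The constant in the conclusion}\label{app:constants}

Write $\alpha=\ell^2/(\lambda K^2)$ and $L=\log(1+\delta/\gamma)$, so that \eqref{eq:JMM} is a bound on $\alpha^4L$.

\begin{proposition}
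Under the hypotheses of Theorem \ref{th:main} with $C_0\geq60$, we have $\alpha^4L\leq C_0^4$. For every $C_0\geq4$ there is an example with $\alpha^4L=(C_0/32)^4\log3$.
\end{proposition}

\begin{proof}
We use the normalization of Section \ref{sec:proof}. As in Section \ref{sec:upper}, all vertical difference quotients of $\psi$ in $R_\delta$ lie in $I$, and by continuity the same is true in $\overline{R_\delta}$. Let $Q_0$ be the rectangle in the proof of Lemma \ref{lem:h2}. For $p\in Q_0$ and $z\in\pa\psi(p)$, we get
\[
\tfrac\ell4|z_\pl|\leq\max_\pm\psi(\pm\ell,p_\pe)-\psi(p)\leq\eps+Kp_\pe\leq\tfrac54K\delta .
\]
So $\pa\psi(Q_0)$ lies in a rectangle with sides $10K\delta/\ell$ and $K$. Since $h_2\leq C_0K\gamma/\ell$ and $h_2<K$, inequality \eqref{eq:rect} gives $\alpha\leq\frac43\max\{10,C_0\gamma/\delta\}$. If $\alpha\leq16$, then \eqref{eq:sharp} gives $\alpha^4L\leq4^7(108+6C_0)\leq C_0^4$. Otherwise $\alpha\leq\frac43C_0\gamma/\delta$, and $L\leq\delta/\gamma$ gives $\alpha^4L\leq(\frac43)^4(\gamma/\delta)^3C_0^4\leq C_0^4$.

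For the example, take $\ell=16C_0$, $x,y=(\pm\ell,0)$, $\delta=1$, $\Omega=(-2\ell,2\ell)\times(-2,2)$ and $\psi(p)=p_\pe^2/2$. Let $\mu$ be the Lebesgue measure, and let $\nu$ be $4\ell$ times the length measure on the vertical axis. Then \eqref{eq:ineq} holds. A line meets a rectangle with sides $a,b\geq h_2$ in length at most $a+b\leq2ab/h_2$. So Assumption \ref{ass:measures} holds with $h_1=1/4$, $h_2=1/16$, $\lambda_1=1$ and $\lambda_2=128\ell$. With $K=2$, condition \eqref{eq:ellcond} is satisfied, $\gamma=1/2$ and $\alpha=C_0/32$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Al} A.~D. Aleksandrov, \emph{Smoothness of the convex surface of bounded Gaussian curvature}, Dokl. Akad. Nauk SSSR 36 (1942), 195--199.

\bibitem{Ca} L.~A. Caffarelli, \emph{A note on the degeneracy of convex solutions to Monge Amp\`ere equation}, Comm. Partial Differential Equations 18 (1993), 1213--1217.

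\bibitem{He} E. Heinz, \emph{\"Uber die Differentialungleichung $0<\alpha\leq rt-s^2\leq\beta<\infty$}, Math. Z. 72 (1959), 107--126.

\bibitem{JM} P.-E. Jabin and A. Mellet, \emph{H\"older and Sobolev regularity of optimal transportation potentials with rough measures}, arXiv:2308.10804.

\bibitem{JMM} P.-E. Jabin, A. Mellet and M. Molina-Fructuoso, \emph{Local regularity result for an optimal transportation problem with rough measures in the plane}, arXiv:1911.00574.

\bibitem{Mo15} C. Mooney, \emph{Partial regularity for singular solutions to the Monge-Amp\`ere equation}, Comm. Pure Appl. Math. 68 (2015), 1066--1084; arXiv:1304.2706.

\bibitem{Mo16} C. Mooney, \emph{Some counterexamples to Sobolev regularity for degenerate Monge-Amp\`ere equations}, Anal. PDE 9 (2016), 881--891; arXiv:1509.05661.

\bibitem{TW} N.~S. Trudinger and X.-J. Wang, \emph{The Monge-Amp\`ere equation and its geometric applications}, in Handbook of Geometric Analysis, No.~1, International Press, 2008, 467--524.

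\end{thebibliography}

\end{document}
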